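\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Sharp rates of convergence]{Sharp convergence rates for rank-based models with arbitrary volatilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Gaussian tail bounds for additive functionals of every stable rank-based diffusion, without assuming reversibility or skew-symmetry. The rate is optimal up to a factor that depends only on the ratio of the largest to the smallest volatility. It comes from a dimension-free Poincar\'e inequality: the Poincar\'e constant of the invariant law is comparable to the largest of the variances of $n-1$ linear statistics. If the average drift of the lowest $k$ particles exceeds that of the others by $\gamma$ for every $k$, the relaxation time is $O(\gamma^{-2})$ uniformly in the number $n$ of particles. This is the correct order whenever the drifts decrease with rank. We give applications to mixing times and to portfolio performance.
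\end{abstract}

\maketitle

\section{Introduction}

In a rank-based model, $n\ge2$ particles move on the line, each with the drift and the volatility attached to its current rank. Given $\delta_1,\dots,\delta_n\in\rr$ and $\sigma_1,\dots,\sigma_n>0$, their positions solve
\[
dX_i(t)=\sum_{j=1}^n 1_{\{X_i(t)=X_{(j)}(t)\}}\big(\delta_j\,dt+\sigma_j\,dW_i(t)\big),\qquad i=1,\dots,n,
\]
where $X_{(1)}\le\dots\le X_{(n)}$ are the ranked positions and the $W_i$ are independent Brownian motions. Let $\overline\delta$ be the average of the $\delta_i$. Our only assumption is the stability condition
\begin{equation}\label{stable}
\alpha_k:=2\sum_{i=1}^k(\delta_i-\overline\delta)>0,\qquad k=1,\dots,n-1.
\end{equation}
The spacings $Y_k=X_{(k+1)}-X_{(k)}$ form a reflecting Brownian motion in the orthant. Under \eqref{stable} it has a unique invariant law $\nu$, which is absolutely continuous, and it converges to $\nu$ in total variation from every starting point \cite{HW,IPBKF,BL}. Under the skew-symmetry condition
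\begin{equation}\label{skew}
\sigma_2^2-\sigma_1^2=\dots=\sigma_n^2-\sigma_{n-1}^2,
\end{equation}
$\nu$ is the product of Exponential laws with parameters $\tilde\alpha_k=2\alpha_k/(\sigma_k^2+\sigma_{k+1}^2)$ \cite{PP,IPBKF}. No formula for $\nu$ is known in general.

The main theorem of Ichiba, Pal and Shkolnikov \cite[Theorem 1]{IPS} treats the reversible case $\sigma_i\equiv1$. It is a Gaussian tail bound for time averages of bounded functions of $Y$, with a time constant $\beta$ of order $n^2/\min_k\alpha_k^2$. For equal volatilities and mean-field drifts with a uniformly convex flux, Jourdain and Malrieu \cite{JM} proved a Poincar\'e inequality uniform in $n$. For general volatilities, the best explicit rates we know are the Wasserstein bounds of Banerjee and Budhiraja \cite{BB}, which build on Blanchet and Chen \cite{BC}. Banerjee and Brown \cite{BBr} obtained dimension-free, subexponential rates for local statistics of certain reflecting Brownian motions and for perturbations of equilibrium in the Atlas model.

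In this paper we prove a tail bound of the type in \cite{IPS} for all volatilities, and we determine the order of the best time constant.

\subsection{Main results}

Let $Z_i=X_{(i)}-n^{-1}\sum_jX_j$. The process $Z$ lives in the cone
\[
\cW=\{x\in\hh:\ x_1\le\dots\le x_n\},\qquad \hh=\{x\in\rr^n:\ x_1+\dots+x_n=0\}.
\]
It is the image of $Y$ under a linear bijection, so we regard $\nu$ as a law on $\cW$. We write $(P_t)$ for the semigroup of $Z$, $|\cdot|$ for the Euclidean norm and $\norm{\cdot}$ for the norm of $\mathbf L^2(\nu)$. Let $C_P\le\infty$ be the best constant such that $\Var_\nu(f)\le C_P\norm{\nabla f}^2$ for all Lipschitz $f$ on $\cW$. For $1\le j,k\le n-1$ set
\[
h_k(x)=\sum_{i>k}x_i,\qquad G_{jk}=\frac{(j\wedge k)(n-j\vee k)}{n},\qquad
\tau=\max_k\frac{\Var_\nu(h_k)}{G_{kk}}.
\]
Finally, let $\overline\sigma=\max_i\sigma_i$, $\underline\sigma=\min_i\sigma_i$ and $\rho=\overline\sigma/\underline\sigma$. The letters $c,C$ denote positive universal constants, and $c_\rho,C_\rho$ positive constants depending only on $\rho$. We write $A\asymp B$ if $c_\rho B\le A\le C_\rho B$.

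\begin{thm}\label{main}
Assume \eqref{stable} and put $\beta=2C_P/\underline\sigma^2$.
\begin{enumerate}
\item[(i)] We have $\tau\le C_P\le C\rho^{10}\tau<\infty$. In particular $\beta\asymp\tau/\overline\sigma^2$.
\item[(ii)] For $f\in\mathbf L^2(\nu)$ we have $\norm{P_tf-\nu(f)}\le e^{-t/\beta}\norm{f-\nu(f)}$. For every initial law $\kappa\ll\nu$, every bounded measurable $u$ with $\nu(u)=0$, and all $t,r>0$,
\begin{equation}\label{tail}
P\Big(\frac1t\int_0^tu(Z(s))\,ds\ge r\Big)\le\Big\|\frac{d\kappa}{d\nu}\Big\|
\exp\Big[-\frac t\beta\max\Big(\frac{r^2}{\osc(u)^2},\frac{r^2}{4\norm u^2+2r\norm u_\infty}\Big)\Big],
\end{equation}
where $\osc(u)=\sup u-\inf u$.
\item[(iii)] If \eqref{tail} holds for $\kappa=\nu$ and all $u,t,r$ with some $\beta_*$ in place of $\beta$, even with only the first term of the maximum, then $\beta_*\ge c_\rho\beta$.
\end{enumerate}
\end{thm}

To express the rate through the coefficients, consider the speed at which the lowest $k$ particles approach the others:
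\[
\gamma_k=\frac1k\sum_{i\le k}\delta_i-\frac1{n-k}\sum_{i>k}\delta_i=\frac{\alpha_k}{2G_{kk}},\qquad\gamma=\min_k\gamma_k.
\]

\begin{thm}\label{explicit}
Assume \eqref{stable}.
\begin{enumerate}
\item[(i)] For all volatilities,
\[
c_\rho\,\overline\sigma^2\Big(\frac1n\sum_{k=1}^{n-1}\frac1{\gamma_k}\Big)^2\le\beta\le C_\rho\,\frac{\overline\sigma^2}{\gamma^2}.
\]
\item[(ii)] If $\delta_1\ge\dots\ge\delta_n$, then $\beta\asymp\overline\sigma^2\gamma^{-2}\asymp\overline\sigma^2\big(n^{-1}\sum_i|\delta_i-\overline\delta|\big)^{-2}$.
\item[(iii)] If \eqref{skew} holds, then $\beta\asymp\overline\sigma^2\max_kG_{kk}^{-1}\sum_jG_{jk}^2\alpha_j^{-2}$.
\end{enumerate}
\end{thm}

\begin{rmk}
Since $\gamma\ge2\min_k\alpha_k/n$, the upper bound in Theorem \ref{explicit}(i) is, up to a constant, never worse than that of \cite{IPS}. For the Atlas drifts $\delta=(1,0,\dots,0)$, the time constant in \cite{IPS} is of order $n^4$. The true order is $n^2$, for any volatilities in a fixed compact subset of $(0,\infty)$. For such volatilities and general drifts, the exponential bound of \cite{BB} has a time constant of order $n^2+n^4\gamma^{-2}\log n$, where we have $\gamma^{-2}$; see also Corollary \ref{mixing}.
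\end{rmk}

\begin{rmk}
Theorem \ref{main}(i) says that linear functions determine the order of the Poincar\'e constant. For log-concave measures this is the Kannan--Lov\'asz--Simonovits conjecture, of which proofs have recently appeared \cite{BKL,BK}. We do not use them, as log-concavity of $\nu$ is not available without \eqref{skew}. We rely on the convexity of the Skorokhod map instead. In spirit the argument is related to E.~Milman's theorem \cite{M} that, under convexity, weak concentration implies a spectral gap.
\end{rmk}

\subsection{Outline}
Section \ref{prelim} collects properties of the flow of $Z$. In Section \ref{general} we show that $C_P$ is controlled by the response of $Z$ to a small outward drift, and that this response is controlled by $\tau$ plus a small multiple of $C_P$. This gives Theorem \ref{main}. Section \ref{rates} proves Theorem \ref{explicit}, and Section \ref{appl} contains the applications.

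\section{The ranked particles as a monotone convex flow}\label{prelim}

A linear change of time does not affect $\nu$. In all proofs we therefore assume $1/\rho\le\sigma_i\le1$ and take $\beta=2\rho^2C_P$.

\subsection{The Skorokhod map}
Let $\Pi$ be the orthogonal projection onto $\hh$, and let $\omega_k=\Pi(1_{\{i>k\}})_{i\le n}$. Then $h_k=\ip{\omega_k,\cdot}$ on $\hh$ and $\ip{\omega_j,\omega_k}=G_{jk}$. Every $x\in\hh$ equals $\sum_k(x_{k+1}-x_k)\omega_k$, so the unit vectors $e_k=\omega_k/|\omega_k|$ generate the cone $\cW$. They satisfy
\[
\ip{e_j,e_k}=\exp(-|s_j-s_k|),\qquad s_k=\tfrac12\log\frac{k}{n-k}.
\]
Write $x\preceq y$ if $h_k(x)\le h_k(y)$ for all $k$; equivalently, $\ip{v,x}\le\ip{v,y}$ for all $v\in\cW$. Elements of $\cW$ are $\succeq0$. Define $\ell\in\hh$ by $\ip{e_k,\ell}=1$ for all $k$. Since $h_k(\ell)=\sqrt{k(n-k)/n}$ is concave in $k$, we have $\ell\in\cW$. We shall often use that
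\begin{gather}
x\preceq|x|\,\ell\quad(x\in\hh),\qquad e_j\preceq\exp(|s_j-s_k|)\,e_k,\label{dom}\\
v,w\in\cW,\ w\preceq v\quad\Longrightarrow\quad|w|^2\le\ip{w,v},\quad|v-w|^2\le|v|^2-|w|^2.\label{pyth}
\end{gather}

Let $\mathbf r_k\in\hh$ be given by $\ip{\mathbf r_k,x}=x_{k+1}-x_k$. For a continuous path $w$ in $\hh$ with $w(0)\in\cW$, there is a unique path $z=w+\sum_k\Lambda_k\mathbf r_k$ in $\cW$ such that each $\Lambda_k$ is continuous and nondecreasing, starts at $0$, and increases only when $z_k=z_{k+1}$ \cite{HR}. Note that $h_k(z)=h_k(w)+\Lambda_k$. The process $Z$ started at $x$ is obtained from
\[
w(t)=x+bt+\Pi\sigma B(t),\qquad b=\Pi\delta,\quad\sigma=\mathrm{diag}(\sigma_i),
\]
where $B$ is a standard Brownian motion in $\rr^n$ (see \cite{IPBKF} or \cite[Section 2.3]{IPS}). We denote it by $Z(t;x)$, and by $Z^v(t;x)$ if $b$ is replaced by $b+v$. Observe that $h_k(b)=-\alpha_k/2$.

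\begin{lemma}\label{sk}
Let $z,z'$ correspond to $w,w'$.
\begin{enumerate}
\item[(a)] If $w'-w$ is absolutely continuous with derivative $u$, then $d|z'-z|^2\le2\ip{z'-z,u}\,dt$. Hence $|z'(t)-z(t)|\le|z'(0)-z(0)|+\int_0^t|u|\,ds$.
\item[(b)] Each $h_k(z(t))$ is a convex function of $w$.
\item[(c)] If the initial value and the increments of $w'-w$ are $\succeq0$, then $z'\succeq z$.
\item[(d)] If $w'-w$ takes values in $\cW$, then $z'-z\preceq w'-w$.
\item[(e)] If the initial value and the increments of $w'-w$ lie in $\cW$, then $z'-z$ takes values in $\cW$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the reflection is normal and $\cW$ is convex. By \cite{HR}, $\Lambda$ is the limit of the iterates of the monotone contraction
\[
(\mathcal T\Lambda)_k(t)=\tfrac12\sup_{s\le t}\big(\Lambda_{k-1}+\Lambda_{k+1}-\ip{\mathbf r_k,w}\big)^+(s),\qquad\Lambda_0=\Lambda_n=0.
\]
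If $\hat\Lambda$ is continuous, nonnegative and nondecreasing, and $w+\sum_k\hat\Lambda_k\mathbf r_k$ stays in $\cW$, then $\mathcal T\hat\Lambda\le\hat\Lambda$, and so $\Lambda\le\hat\Lambda$. This minimality gives (b) when applied to convex combinations. It gives $\Lambda_k\le\Lambda_k'+h_k(w'-w)$ in (c), and $\Lambda'\le\Lambda$ in (d). Part (e) is the monotonicity theorem for the Harrison--Reiman map \cite{KW,R}, applied to the spacings.
\end{proof}

Two applications of (d) show that
\begin{equation}\label{inject}
Z(t;x+tv)\preceq Z^v(t;x)\preceq Z(t;x)+tv,\qquad v\in\cW.
\end{equation}

\begin{lemma}\label{compare}
For convex nondecreasing $\varphi\ge0$, the quantity $\nu(\varphi(h_k))$ is nondecreasing in each $\sigma_i$. In particular, $\nu$ has all moments, and
\[
\rho^{-2}\sum_jG_{jk}/\alpha_j\le\nu(h_k)\le\sum_jG_{jk}/\alpha_j.
\]
\end{lemma}

\begin{proof}
Increasing the volatilities amounts to adding an independent centered path to $w$. By Lemma \ref{sk}(b) and Jensen's inequality, this increases $E\varphi(h_k(Z(t;0)))$. The latter is at most $\nu(\varphi(h_k))$ by Lemma \ref{sk}(c), and so converges to it by Fatou's lemma. For the last claims, compare with $\sigma_i\equiv1/\rho$ and $\sigma_i\equiv1$, and use $h_k(Z)=\sum_jG_{jk}Y_j$.
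\end{proof}

Since $|Z(t;x)|\le|x|+|Z(t;0)|$, this proof also shows that $Z(t)$ is bounded in $\mathbf L^2$ if $Z(0)$ is square integrable. In that case $EZ(t)$ converges to the mean $\mm$ of $\nu$.

\subsection{The derivative of the flow}
From now on $Z(t)$ denotes the stationary process, unless stated otherwise. Derivative processes have been used for convergence rates in \cite{BBr}. We need only the following soft construction. The flow map from time $s$ to time $t$ is $1$-Lipschitz and independent of $Z(s)$, which has a density. By Rademacher's theorem it is almost surely differentiable at $Z(s)$. Call its derivative $J_{s,t}$, and put $J_t=J_{0,t}$. These are contractions of $\hh$, and $J_t=J_{s,t}J_s$ almost surely.

By Lemma \ref{sk}(c)--(e), $J=J_{s,t}$ has the properties
\begin{equation}\label{cones}
J\text{ preserves}\preceq,\qquad J\cW\subset\cW,\qquad Jv\preceq v\ \text{ for }v\in\cW.
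\end{equation}
The cones $\cW$ and $\{x\succeq0\}$ are dual to each other, so the transpose $J^*$ also satisfies \eqref{cones}. By convexity, almost surely,
\begin{equation}\label{tangent}
Z(t;y)\succeq Z(t)+J_t(y-Z(0))\qquad\text{for all }y\in\cW.
\end{equation}
For vector fields $\Phi\in\mathbf L^2(\nu;\hh)$ define
\[
\cQ_t\Phi(x)=E\big[J_t^*\Phi(Z(t))\mid Z(0)=x\big].
\]
This is a semigroup of contractions. By the chain rule and dominated convergence, $\nabla P_tf=\cQ_t\nabla f$ for Lipschitz $f$.

By Lemma \ref{sk}(a), shifting $B$ by $\int_0^\cdot\theta\,ds$ moves $Z(t)$ by at most $\int_0^t|\theta|\,ds$. Hence, for Lipschitz $f$ and given $Z(0)$, the variable $f(Z(t))$ is Malliavin differentiable \cite{ES}. As $f$ is almost surely differentiable at $Z(t)$, its Malliavin derivative satisfies
\begin{equation}\label{mall}
|D_sf(Z(t))|\le|\nabla f(Z(t))|\qquad\text{for almost every }s\le t.
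\end{equation}

\begin{lemma}\label{semi}
Let $t>0$, let $f$ be Lipschitz, and let $\phi$ be bounded measurable or Lipschitz.
\begin{enumerate}
\item[(a)] $\norm f^2-\norm{P_tf}^2\le t\norm{\nabla f}^2$, and $\Var_\nu(f)\le t\sum_{j\ge0}\norm{\cQ_{jt}\nabla f}^2$.
\item[(b)] For $x,y\in\cW$ there is a random variable $M\ge0$, not depending on $\phi$, with $EM=1$, $EM^2\le\exp(\rho^2|x-y|^2/t)$ and $P_t\phi(y)=E[M\phi(Z(t;x))]$.
\item[(c)] $P_t\phi$ is Lipschitz, and $t\norm{\nabla P_t\phi}^2\le\rho^2(\norm\phi^2-\norm{P_t\phi}^2)$.
\item[(d)] If $C_P<\infty$, then $\norm{P_t\phi-\nu(\phi)}\le e^{-t/\beta}\norm{\phi-\nu(\phi)}$ and $\norm{\nabla P_tf}\le e^{1-t/\beta}\norm{\nabla f}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (a) is the Gaussian Poincar\'e inequality, given $Z(0)$, combined with \eqref{mall}. Summing it over the functions $P_{jt}f$ gives the second.

For (b) we use coupling by change of measure, as in \cite{ATW}. Let $Z'$ start at $y$ and have the additional drift $u(s)=(Z(s;x)-Z'(s))/(t-s)$ for $s<t$; it exists by Picard iteration. Lemma \ref{sk}(a) gives $|Z'(s)-Z(s;x)|\le(1-s/t)|x-y|$. Thus the two processes agree at time $t$, and $|\sigma^{-1}u|\le\rho|x-y|/t$. Let $M$ be the Girsanov density that removes $u$.

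By (b) and the Cauchy--Schwarz inequality, for every $a\in\rr$,
\begin{equation}\label{harnack}
|P_t\phi(y)-P_t\phi(x)|^2\le\big(e^{\rho^2|x-y|^2/t}-1\big)\,P_t[(\phi-a)^2](x).
\end{equation}
Taking $a=P_t\phi(x)$ and $y\to x$ proves (c).

If $\nu(\phi)=0$, then (c) and the Poincar\'e inequality give $(1+2t/\beta)\norm{P_t\phi}^2\le\norm\phi^2$. Iterating with step $t/N$ and letting $N\to\infty$ gives the first bound in (d). The second is trivial for $t\le\beta$. For $t>\beta$, apply (c) at time $\beta$ to $P_{t-\beta}f-\nu(f)$, and then the first bound and the Poincar\'e inequality.
\end{proof}

\section{Convergence to equilibrium for arbitrary volatilities}\label{general}

\subsection{A criterion for the Poincar\'e inequality}
By \eqref{dom}, the drift $g\ell$ dominates every drift of norm at most $g$. Its effect on the stationary process is
\[
\Delta_g(t)=Z^{g\ell}(t;Z(0))-Z(t),
\]
which lies in $\cW$ by Lemma \ref{sk}(e).

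\begin{prop}\label{criterion}
There is a universal $\epsilon>0$ with the following property. Let $g,T>0$, and suppose that for arbitrarily large times $N$,
\begin{equation}\label{response}
P\big(\ip{e_k,\Delta_g(N)}>gT\big)\le\epsilon,\qquad k=1,\dots,n-1.
\end{equation}
Then $C_P\le C(T+\rho^2g^{-2})$.
\end{prop}

\begin{proof}
We shall show that $\cQ$ is a strict contraction at a time of this order. Deducing a Poincar\'e inequality from gradient contraction is standard, also without reversibility; see for example \cite{Mo}. Put $t=T/\epsilon$ and $\eta_k=\ip{e_k,J_t\ell}\in[0,1]$.

\medskip\noindent\textbf{Step 1: A change of measure.} We claim that for bounded Lipschitz $\phi$,
\begin{equation}\label{tilt}
E\big[\eta_k\,\phi(Z(t))^2\big]\le5\epsilon\norm\phi^2+16g^{-2}\norm{\nabla\phi}^2.
\end{equation}
Fix $a>0$ and let $f=(\phi^2+a)/(\norm\phi^2+a)$. For $N>t$ as in \eqref{response}, let $F=f(Z(N))$ and $d\tilde P=F\,dP$. Let $(\mathcal F_s)$ be generated by $Z(0)$ and $B$. By the Clark--Ocone formula and Girsanov's theorem, under $\tilde P$ the process
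\[
\tilde B=B-\int_0^\cdot\theta_s\,ds,\qquad\theta_s=\frac{E[D_sF\mid\mathcal F_s]}{E[F\mid\mathcal F_s]},
\]
is a Brownian motion independent of $Z(0)$, and $Z(0)$ has law $(P_Nf)\nu$. Here $\theta$ is F\"ollmer's drift \cite{Fo}. By \eqref{mall}, $|\theta_s|\le\tilde E\big[|\nabla\log f|(Z(N))\mid\mathcal F_s\big]$. Doob's inequality gives
\[
\tilde P\big(\operatorname{ess\,sup}_s|\theta_s|>g/2\big)\le\frac4{g^2}\,\nu\Big(\frac{|\nabla f|^2}f\Big)\le\frac{16\norm{\nabla\phi}^2}{g^2(\norm\phi^2+a)}.
\]

Let $\tilde Z^v$ and $\tilde\Delta_g$ be built from $\tilde B$ instead of $B$. All processes start at $Z(0)$. The process $Z$ is driven by $\tilde B$ with the additional drift $\Pi\sigma\theta$. On the event that $|\theta|\le g/2$ almost everywhere, \eqref{dom} and Lemma \ref{sk}(c),(b) give
\[
Z^{g\ell/2}(N)-Z(N)\preceq\tilde Z^{g\ell}(N)-\tilde Z^{-g\ell}(N)\preceq2\tilde\Delta_g(N).
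\]
On the other hand, $Z^{g\ell/2}(N-t)\succeq Z(N-t)$. Hence \eqref{inject} and \eqref{tangent}, applied on $[N-t,N]$, show that the left-hand side is $\succeq\frac{gt}2J_{N-t,N}\ell$. If also $\ip{e_k,\tilde\Delta_g(N)}\le gT$, it follows that $\ip{e_k,J_{N-t,N}\ell}\le4\epsilon$. By stationarity and \eqref{response},
\[
E[\eta_kf(Z(t))]=\tilde E\ip{e_k,J_{N-t,N}\ell}\le5\epsilon+\nu(|P_Nf-1|)+\frac{16\norm{\nabla\phi}^2}{g^2(\norm\phi^2+a)}.
\]
Letting $N\to\infty$ and then $a\to0$ proves \eqref{tilt}.

\medskip\noindent\textbf{Step 2: Summation over ranks.} Divide $\{1,\dots,n-1\}$ into blocks according to the integer part of $s_k$. Let $m,m'$ range over a set that contains one index from each block. For fixed $m$, the sum $\sum_{m'}\exp(-|s_m-s_{m'}|/2)$ is at most $C$. Thus the Gram matrix of the $e_m$ has norm at most $C$, that is,
\begin{equation}\label{bessel}
\sum_m\ip{e_m,x}^2\le C|x|^2,\qquad x\in\hh.
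\end{equation}
Let $v=\sum_kq_ke_k\in\cW$, and let $Q_m$ be the sum of the $q_k\ge0$ over the block of $m$. Then $Q_m\le3\ip{e_m,v}$, and $v\preceq3\sum_mQ_me_m$ by \eqref{dom}. Moreover, by \eqref{dom} and \eqref{cones},
\[
\ip{e_m,J_te_{m'}}\le\min\big(\eta_m,\ip{e_m,e_{m'}}\big)\le\eta_m^{1/2}\exp(-|s_m-s_{m'}|/2).
\]
Using \eqref{pyth}, \eqref{cones}, Schur's test and \eqref{bessel}, we obtain
\[
|J_t^*v|^2\le\ip{v,J_tv}\le9\sum_{m,m'}Q_mQ_{m'}\ip{e_m,J_te_{m'}}\le C|v|\Big(\sum_m\eta_m\ip{e_m,v}^2\Big)^{1/2}.
\]
Let $\Psi:\cW\to\cW$ be bounded and Lipschitz. Take $v=\Psi(Z(t))$, apply \eqref{tilt} to each $\ip{e_m,\Psi}$, and sum by \eqref{bessel}. With the Hilbert--Schmidt norm on $\nabla\Psi$, the result is
\begin{equation}\label{smooth}
\norm{\cQ_t\Psi}^2\le C\norm\Psi\big(\epsilon\norm\Psi^2+g^{-2}\norm{\nabla\Psi}^2\big)^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 3: Contraction.} Let $s=\rho^2g^{-2}$, and let $\Phi$ be a bounded $\cW$-valued field with $\norm\Phi=1$. Put $d=1-\norm{\cQ_s\Phi}^2$ and $\Psi=P_s\Phi$, where $P_s$ acts coordinatewise. Both $\Psi$ and $\cQ_s\Phi$ are $\cW$-valued, and $\cQ_s\Phi\preceq\Psi$. By \eqref{pyth} and Lemma \ref{semi}(c),
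\[
\norm{\Psi-\cQ_s\Phi}^2\le\norm\Psi^2-\norm{\cQ_s\Phi}^2\le d,\qquad g^{-2}\norm{\nabla\Psi}^2\le1-\norm\Psi^2\le d.
\]
Write $\cQ=\cQ_{t+s}$. By \eqref{smooth},
\[
\norm{\cQ\Phi}\le\min\big(\sqrt{1-d},\ \sqrt d+C(\epsilon+d)^{1/4}\big).
\]
Fix $\epsilon\le1/2$ so small that $\sqrt\epsilon+C(2\epsilon)^{1/4}\le1/2$. Then $\norm{\cQ\Phi}\le\vartheta:=\sqrt{1-\epsilon}$, whatever the value of $d$. By truncation, $\norm{\cQ\Phi}\le\vartheta\norm\Phi$ for all $\cW$-valued $\Phi\in\mathbf L^2$.

The adjoint $\cQ^*\Phi(y)=E[J_{t+s}\Phi(Z(0))\mid Z(t+s)=y]$ is also a contraction that preserves $\cW$-valued fields. Expanding in the basis $(e_k)$, any field $\Phi$ is a difference of two $\cW$-valued fields of norm at most $K_n\norm\Phi$, where $K_n$ depends only on $n$. The operator norms therefore satisfy
\[
\norm{\cQ}^{2j}=\norm{(\cQ^*\cQ)^j}\le2K_n\vartheta^j,\qquad j\ge1.
\]
Letting $j\to\infty$ gives $\norm\cQ^2\le\vartheta$. Lemma \ref{semi}(a) now yields $C_P\le(t+s)/(1-\vartheta)$.
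\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
Testing on $\ip{e_k,\cdot}$ gives $\tau\le C_P$. For small $g$, the drift $b+g\ell$ still satisfies \eqref{stable}, so the laws of $\Delta_g(N)$ are tight. Hence \eqref{response} holds for some $T$, and $C_P<\infty$. We now use this finiteness to bound $C_P$ in terms of itself.

\medskip\noindent\textbf{Step 1: A single displacement is forgotten.} Let $\lambda=1/128$, let $0<p\le\lambda/8$ be chosen later, and set
\[
T=4\rho^2\tau/p^2,\qquad R=\sqrt T/\rho,\qquad g=\lambda R/T.
\]
Let $\mathsf F_j$ be the flow map of $Z$ from time $jT$ to time $(j+1)T$, and define
\[
\xi_k(j)=R^{-1}\big\langle e_k,\ \mathsf F_j(Z(jT)+Re_k)-\mathsf F_j(Z(jT))\big\rangle\in[0,1].
\]
This sequence is stationary in $j$. Apply \eqref{harnack} with $\phi=\ip{e_k,\cdot}$, $a=\nu(\phi)$ and $y=x+Re_k$, and integrate over $x$. This gives $E\xi_k(j)\le2\sqrt\tau/R=p$, and hence $\Var\xi_k(j)\le p$. By the Markov property and Lemma \ref{semi}(d), the covariance at lag $j\ge1$ is at most $pe^{-(j-1)T/\beta}$. So a sum of $m$ consecutive terms has mean at most $pm$ and variance at most $3Am$, where $A=p(1+\beta/T)$.

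Fix an integer $N$ and put
\[
S_k=\max_{0\le m\le N}\Big(\sum_{l=N-m}^{N-1}\xi_k(l)-\frac{\lambda m}2\Big)\ge0.
\]
If $S_k>x>0$, a maximizing $m$ exceeds $x$. Rounding it up to a power of two, we find $2^i>x$ such that the last $2^i\wedge N$ terms have sum greater than $\lambda2^i/4$. By Chebyshev's inequality, $P(S_k>x)\le\sum_{2^i>x}CA2^{-i}\le CA/x$. Consequently
\begin{equation}\label{queue}
E\sqrt{S_k}\le C\sqrt A.
\end{equation}

\medskip\noindent\textbf{Step 2: A dichotomy.} Write $\Delta_g(jT)=R\sum_iq_i(j)e_i$, where $q_i(j)\ge0$, and let
\[
z_k(j)=R^{-1}\ip{e_k,\Delta_g(jT)}=\sum_iq_i(j)\exp(-|s_i-s_k|).
\]
If $v=\sum_iv_ie_i$ with $0\le v_i\le q_i(j)$, then Lemma \ref{sk}(d) gives
\begin{equation}\label{onestep}
\Delta_g((j+1)T)\preceq\mathsf F_j(Z(jT)+Rv)-\mathsf F_j(Z(jT))+\Delta_g(jT)-Rv+\lambda R\ell.
\end{equation}
The choice $v=0$ shows that $z_k(j+1)\le z_k(j)+\lambda$ always.

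Call the time $j$ \emph{active} for $k$ if the $q_i(j)$ with $|s_i-s_k|<\log8$ have sum at least $1/8$. In that case choose the $v_i$ supported on these indices, with sum exactly $1/8$. Then $\ip{e_k,v}\ge1/64=2\lambda$, and $v\preceq e_k$ by \eqref{dom}. From \eqref{onestep} and Lemma \ref{sk}(c),
\begin{equation}\label{active}
z_k(j+1)\le z_k(j)+\xi_k(j)-\lambda.
\end{equation}
Let $k^+$ be the least index with $s_{k^+}\ge s_k+\log8$, and $k^-$ the greatest with $s_{k^-}\le s_k-\log8$. Terms with nonexistent indices are read as zero. For $i\ge k^+$ we have $|s_i-s_k|\ge|s_i-s_{k^+}|+\log8$, and similarly for $i\le k^-$. So if $j$ is not active,
\begin{equation}\label{inactive}
z_k(j)\le1+\tfrac18\big(z_{k^-}(j)+z_{k^+}(j)\big).
\end{equation}

\medskip\noindent\textbf{Step 3: Closing the estimate.} Let $\overline z_k=\max_{0\le j\le N}\big(z_k(j)-\lambda(N-j)\big)$, so that $0\le z_k(N)\le\overline z_k\le\lambda N$. Given $j$, let $i\le j$ be the last time that is not active for $k$. It exists because $\Delta_g(0)=0$. By \eqref{active},
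\[
z_k(j)-\lambda(N-j)\le z_k(i)+1+\sum_{l=i}^{N-1}\xi_k(l)-\lambda(N-i).
\]
By \eqref{inactive}, $z_k(i)\le1+\frac18(\overline z_{k^-}+\overline z_{k^+})+\frac\lambda4(N-i)$. Therefore
\[
\overline z_k\le2+S_k+\tfrac18(\overline z_{k^-}+\overline z_{k^+}).
\]
Take square roots, then expectations, and then the maximum over $k$. Since $2/\sqrt8<1$, \eqref{queue} gives $\max_kE\sqrt{\overline z_k}\le C(1+\sqrt A)$, uniformly in $N$.

By Markov's inequality, \eqref{response} holds at all multiples of $T$, with threshold $g\cdot C(1+A)T$. Proposition \ref{criterion} gives
\[
C_P\le C\big(T+p\beta+\rho^2g^{-2}\big)\le C\big(\rho^6p^{-2}\tau+p\rho^2C_P\big).
\]
Choose $p=c\rho^{-2}$ with $c$ small. Since $C_P<\infty$, the last term can be absorbed, and $C_P\le C\rho^{10}\tau$. \qed

\subsection{Proof of Theorem \ref{main}(ii) and (iii)}
The decay in $\mathbf L^2(\nu)$ is Lemma \ref{semi}(d). We deduce \eqref{tail} by the method of \cite{Wu,Le,GLWY}, which does not need reversibility. The decay shows that the $\mathbf L^2(\nu)$-generator $\mathcal L$ satisfies $\nu(f\mathcal Lf)\le-\Var_\nu(f)/\beta$ on its domain. Hence, for $\theta>0$, the Feynman--Kac semigroup generated by $\mathcal L+\theta u$ has norm at most $e^{tK(\theta)}$, where
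\[
K(\theta)=\sup_{\norm f=1}\big(\theta\nu(uf^2)-\Var_\nu(f)/\beta\big).
\]
The probability in \eqref{tail} is thus at most $\norm{d\kappa/d\nu}\,e^{t(K(\theta)-\theta r)}$. If $\norm f=1$ and $V=\Var_\nu(f)$, then
\[
\nu(uf^2)\le\tfrac12\osc(u)\norm{f-1}\,\norm{f+1}=\osc(u)\sqrt V,\qquad
\nu(uf^2)\le2\norm u\sqrt V+\norm u_\infty V.
\]
So $K(\theta)\le\beta\theta^2\osc(u)^2/4$, and $K(\theta)\le\beta\theta^2\norm u^2/(1-\beta\theta\norm u_\infty)$ when the denominator is positive. The choices $\beta\theta=2r/\osc(u)^2$ and $\beta\theta=r/(2\norm u^2+r\norm u_\infty)$ prove \eqref{tail}.

For (iii), note first that the Poincar\'e inequality, applied to truncations of $f^2$, gives
\begin{equation}\label{fourth}
\nu(f^4)\le5C_P^2\qquad\text{for $1$-Lipschitz $f$ with }\nu(f)=0.
\end{equation}
Choose $k$ such that $f(x)=\ip{e_k,x-\mm}$ has variance $\tau$. By \eqref{cones}, the fields $\cQ_{jt}e_k$ are $\cW$-valued and decrease in $j$ for the order $\preceq$. Lemma \ref{semi}(a) and \eqref{pyth} lead to a telescoping sum:
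\[
\norm{P_tf-f}^2\le t\sum_{j\ge0}\norm{\cQ_{jt}e_k-\cQ_{(j+1)t}e_k}^2\le t\sum_{j\ge0}\big(\norm{\cQ_{jt}e_k}^2-\norm{\cQ_{(j+1)t}e_k}^2\big)\le t.
\]
Adding $\norm f^2-\norm{P_tf}^2\le t$, we get $E\big(f(Z(t))-f(Z(0))\big)^2\le2t$.

Let $u$ be $f$ truncated at $\pm L$ and then centered, where $L^2=20C_P^2/\tau$. By \eqref{fourth}, $\norm u\ge\sqrt\tau/2$. The increments of $u(Z)$ are no larger than those of $f(Z)$. So for $t=\tau/32$ the average $t^{-1}\int_0^tu(Z(s))\,ds$ is within $\sqrt\tau/4$ of $u(Z(0))$ in $\mathbf L^2$, and its variance is at least $\tau/16$. The assumed tail bound for $\pm u$ makes this variance at most $8\beta_*L^2/t$. Thus $\beta_*\ge c\tau^3/C_P^2\ge c_\rho\beta$, by part (i). \qed

\section{Rates in terms of the drifts}\label{rates}

We first relate variances to the change of the stationary mean under a change of drift.

\begin{lemma}\label{fdt}
Let $v,w\in\cW$, and suppose that the drift $b+v$ satisfies \eqref{stable}. Let primes refer to the model with this drift. Then
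\[
\Var_\nu\ip{v,\cdot}\le\ip{v,\mm'-\mm},\qquad\ip{w,\mm'-\mm}\le5\beta'|v||w|.
\]
\end{lemma}

\begin{proof}
Start $Z$ and $Z^v$ at a common point, fix $t>0$, and let $U_j=Z^v(jt)-Z(jt)$. Whether the starting law is $\nu$ or $\nu'$, we have $EU_j\to\mm'-\mm$.

If the starting law is $\nu$, then \eqref{inject} and \eqref{tangent} give $U_{j+1}\succeq J_{jt,(j+1)t}(U_j+tv)$. Iterating, and using stationarity, \eqref{pyth} and Lemma \ref{semi}(a), we get
\[
\ip{v,\mm'-\mm}\ge t\sum_{j\ge1}E\ip{v,J_{jt}v}\ge t\sum_{j\ge1}\norm{\cQ_{jt}v}^2\ge\Var_\nu\ip{v,\cdot}-t|v|^2.
\]
Let $t\to0$.

If the starting law is $\nu'$, then \eqref{inject} and \eqref{tangent} for $Z^v$ give $U_{j+1}\preceq J'_{jt,(j+1)t}U_j+tv$. Take $t=\beta'$. By Lemma \ref{semi}(d),
\[
\ip{w,\mm'-\mm}\le t\sum_{j\ge0}\nu'\big(\ip{\cQ'_{jt}w,v}\big)\le\beta'|v||w|\sum_{j\ge0}e^{1-j}\le5\beta'|v||w|.\qedhere
\]
\end{proof}

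\subsection{Proof of Theorem \ref{explicit}}
Fix $n$ and $\rho$. Let $\tau^*$ be the supremum of $\tau$ over all models with $n$ particles, volatilities in $[1/\rho,1]$, and $\gamma\ge1$. It is finite by Lemma \ref{compare}. By Brownian scaling, $\tau\le\tau^*/\gamma^2$ for every $\gamma>0$. For the upper bound in (i) it therefore suffices to prove $\tau^*\le C_\rho$. Write $H_k=\nu(h_k)$, and note that $H_k/k$ is nonincreasing in $k$.

\medskip\noindent\textbf{Step 1: The mean configuration.} We claim that every such model with $\gamma\ge1/2$ satisfies $H_k\le n$ for all $k$, and
\begin{equation}\label{width}
H_k-\frac klH_l\le C_\rho l+3k\sqrt{\tau^*},\qquad k<l\le n/2.
\end{equation}
It\^o's formula for $|Z|^2$ in equilibrium gives $\sum_j\alpha_jEY_j\le n$. Since $G_{jk}\le G_{jj}\le\alpha_j$, we get $H_k\le n$.

For \eqref{width}, let $a=H_l/l+\sqrt{\tau^*}$ and $V_i=(-Z_i-a)^+$, so that $V_1\ge\dots\ge V_n$. Apply It\^o's formula to $\sum_iV_i^2$. The reflection terms vanish, because $V_j=V_{j+1}$ when $Z_j=Z_{j+1}$. Also $d\ip{Z_i}\le dt$. Stationarity and summation by parts give
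\[
\sum_j\alpha_jE(V_j-V_{j+1})\le\sum_iP(V_i>0).
\]
For $j\le n/2$ we have $j\le2G_{jj}\le2\alpha_j$. Moreover,
\[
h_k(Z)\le ka+\sum_{i\le k}V_i\le ka+kV_l+\sum_{j<l}j(V_j-V_{j+1}).
\]
Hence $H_k\le ka+kEV_l+2\sum_iP(V_i>0)$. For $i\ge l$, the inequalities $-Z_i\le h_i(Z)/i$ and $H_i/i\le H_l/l$ show that
\[
V_i\le\big((h_i(Z)-H_i)/i-\sqrt{\tau^*}\big)^+.
\]
Here $|\omega_i|^2\le i$ and $\tau\le4\tau^*$, so $EV_l\le2\sqrt{\tau^*}$. By \eqref{fourth} and Theorem \ref{main}(i), $P(V_i>0)\le C_\rho/i^2$ for $i\ge l$. This proves \eqref{width}.

\medskip\noindent\textbf{Step 2: The upper bound.} Consider a model with $\gamma\ge1$ and an index $k$. Reflecting the line if necessary, we may assume $k\le n/2$, so that $G_{kk}\ge k/2$. Take $v=\omega_k/2$ in Lemma \ref{fdt}. The new model has $\gamma_j'=\gamma_j-G_{jk}/(2G_{jj})\ge1/2$. So Step 1 applies to it, $\beta'\le C_\rho\tau^*$, and
\[
\Var_\nu(h_k)\le2(H_k'-H_k).
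\]
Let $M\ge2$ be an integer and $l=Mk$. If $l>n/2$, then $H_k'-H_k\le n\le2Mk$. Otherwise we use $H_k\ge\frac klH_l$, \eqref{width}, and Lemma \ref{fdt} with $w=\omega_l$:
\[
H_k'-H_k\le\Big(H_k'-\frac klH_l'\Big)+\frac kl(H_l'-H_l)\le C_\rho k\Big(M+\sqrt{\tau^*}+\frac{\tau^*}{\sqrt M}\Big).
\]
Taking the supremum over $k$ and over models gives $\tau^*\le C_\rho(M+\sqrt{\tau^*}+\tau^*/\sqrt M)$. With $M$ large in terms of $\rho$, this forces $\tau^*\le C_\rho$.

\medskip\noindent\textbf{Step 3: The lower bound.} Let $f=\ip{\mm,\cdot}/|\mm|$. As $\mm\in\cW$, the function $P_tf$ is convex, so $P_tf(x)\le P_tf(0)+\ip{\nabla P_tf(x),x}$. Since $\ip{b,x}\le0$ on $\cW$, It\^o's formula gives $E|Z(t;0)|^2\le nt$. For $t=4\rho^2C_P$, Lemma \ref{semi}(c) gives $\norm{\nabla P_tf}\le1/2$. Integrating against $\nu$, and using $\nu(|x-\mm|^2)\le nC_P$, we find $|\mm|\le\sqrt{nt}+\frac12(|\mm|+\sqrt{nC_P})$. Therefore
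\begin{equation}\label{size}
|\mm|\le\nu(|x|^2)^{1/2}\le6\rho\sqrt{nC_P}\le5\sqrt{n\beta}.
\end{equation}
For $k=\lfloor n/2\rfloor$ we have $G_{jk}\ge G_{jj}/2$ for all $j$, and $|\omega_k|\le\sqrt n/2$. By Lemma \ref{compare},
\[
|\mm|\ge\frac{H_k}{|\omega_k|}\ge\frac1{2\rho^2\sqrt n}\sum_j\frac1{\gamma_j}.
\]
Together with \eqref{size}, this completes the proof of (i).

\medskip\noindent\textbf{Step 4: Special cases.} In (ii), let $d=n^{-1}\sum_i|\delta_i-\overline\delta|$. The sequence $\alpha_k$, extended by $\alpha_0=\alpha_n=0$, is concave with maximum $nd$. Thus $dG_{kk}\le\alpha_k\le nd$. It follows that $\gamma\ge d/2$ and
\[
\frac1\gamma\ge\frac1n\sum_k\frac1{\gamma_k}\ge\frac2{n^2d}\sum_kG_{kk}=\frac{n^2-1}{3n^2d}\ge\frac1{4d}.
\]
So the two bounds in (i) have the same order. Under \eqref{skew}, $\Var_\nu(h_k)=\sum_jG_{jk}^2\tilde\alpha_j^{-2}$, and (iii) follows from Theorem \ref{main}(i). \qed

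\begin{rmk}
Theorem \ref{main} is sharp for all coefficients, but it involves the stationary variances $\Var_\nu(h_k)$. For irregular drifts the two explicit bounds in Theorem \ref{explicit}(i) can have different orders. We have not been able to decide whether the formula in Theorem \ref{explicit}(iii) remains valid without \eqref{skew}. We have not tried to optimize the dependence on $\rho$.
\end{rmk}

\section{Applications}\label{appl}

\subsection{Convergence from a fixed configuration}

\begin{cor}\label{mixing}
Assume \eqref{stable}. For $x\in\cW$ and $t\ge3|x|\sqrt\beta/\underline\sigma$,
\[
d_t(x):=\sup_A|P_t(x,A)-\nu(A)|\le C\sqrt{\rho n}\;e^{-t/(8\beta)}.
\]
\end{cor}

\begin{proof}
Let $f=\ip{\ell,\cdot}$. The coordinates of $\ell$ lie in $[-1,1]$, and $|v|\le f(v)$ for $v\in\cW$. By Lemma \ref{sk}(e), the convexity of $P_tf$, Lemma \ref{semi}(d) and \eqref{size},
\[
\int E|Z(t;y)-Z(t;0)|\,\nu(dy)\le\int\ip{\nabla P_tf(y),y}\,\nu(dy)\le Cn\sqrt\beta\,e^{-t/\beta}.
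\]
By \eqref{harnack}, $|P_\beta(y,A)-P_\beta(y',A)|\le2\rho|y-y'|/\sqrt\beta$. Running the processes for a further time $\beta$, we obtain $d_t(0)+\nu(d_t)\le C\rho ne^{-t/\beta}$; for $t\le\beta$ this is trivial. Since $P_t(d_t^2)(0)\le d_t(0)+\nu(d_t)$, Lemma \ref{semi}(b) gives
\[
d_{2t}(x)\le P_td_t(x)\le C\sqrt{\rho n}\,\exp\Big(\frac{\rho^2|x|^2}{2t}-\frac t{2\beta}\Big).
\]
The exponent is at most $-t/(4\beta)$ when $t\ge\rho|x|\sqrt{2\beta}$.
\end{proof}

In the standard Atlas model, the distance $d_t(x)$ thus falls below any fixed negative power of $n$ by time $O(n^2\log n)$ if $x=0$, and by time $O(n^{5/2})$ if the initial spacings are bounded. The second moments are polynomial in $n$, so by the Cauchy--Schwarz inequality the same holds for the $\mathbf L^1$-Wasserstein distance. The corresponding bound in \cite{BB} is $O(n^6\log^2n)$.

\subsection{Portfolio performance}
Theorem \ref{main} extends the portfolio estimates of \cite[Section 4.1]{IPS} to markets with rank-dependent volatilities. As an example, let $\mu_i=e^{X_i}/\sum_je^{X_j}$ be the market weights. For $0<p<1$, let $\pi_i=\mu_i^p/\sum_j\mu_j^p$ be the diversity-weighted portfolio, generated by $\mathbf G(x)=(\sum_ix_i^p)^{1/p}$. By Fernholz's formula \cite[Theorem 3.1.5]{F}, the value processes with equal initial wealth satisfy
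\[
\Theta(t):=\log\frac{V^\pi(t)}{V^\mu(t)}-\log\frac{\mathbf G(\mu(t))}{\mathbf G(\mu(0))}=\int_0^t\mathfrak g\,ds,\qquad
\mathfrak g=\frac{1-p}2\sum_k\sigma_k^2\pi_{(k)}(1-\pi_{(k)}).
\]
Here $\mathfrak g$ is a function of $Z$ with values in $[0,(1-p)\overline\sigma^2/2]$. Theorems \ref{main} and \ref{explicit} give
\[
P\big(|\Theta(t)-t\,\nu(\mathfrak g)|\ge rt\big)\le2\Big\|\frac{d\kappa}{d\nu}\Big\|\exp\Big(-\frac{c_\rho\gamma^2r^2t}{(1-p)^2\overline\sigma^6}\Big).
\]
The exponent depends on the market only through $\gamma$, $\overline\sigma$ and $\rho$.

\end{document}
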